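\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand\tr{\operatorname{tr}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Ran{\operatorname{Ran}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\HH{\mathbb H}

\begin{document}

\title{Spin Factor and Conformal Welding for Dirac Propagator in Non-Parallel Plane-Wave Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the causal Dirac propagator in $3+1$ and $2+1$ dimensions in an external field with two different null directions. The field consists of a constant crossed field, a parallel plane wave of arbitrary shape and polarization, and an impulsive plane wave running in any other direction. No amplitude is assumed small. The propagator is built from two proper-time propagators with spin factor, joined on the front of the impulsive wave. We find the joining kernel in terms of a conformal welding and of the Riemann--Hilbert factors of the spin rotation. The field creates pairs, and we also obtain the exact probability for the vacuum to remain a vacuum. At each transverse momentum its logarithm is given by the Loewner energy of the welding curve and a similar integral for the spin factor. For coplanar polarizations, and always in $2+1$ dimensions, the matrix problem is solved by a Cauchy integral. For two impulsive waves the solution is elementary.
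\end{abstract}

\maketitle

\section{Introduction}

Calculations in the Furry picture start from the causal propagator in the external field, and this propagator is known exactly for few fields. Schwinger found it for a constant field and for a plane wave \cite{Sch}. The two can be superposed if the wave vector is a null eigenvector of the constant field \cite{Red,FGS}. Gitman and Zlatev \cite{GZ}, developing \cite{GS}, wrote the propagator in $3+1$ and $2+1$ dimensions as a bosonic path integral with a spin factor. From it they obtained the $\gamma$-matrix structure of the propagator in that parallel combination. For other directions of the wave their calculation leads to a functional integral over the phase, which they did not expect to be calculable. The restriction has remained in later work. Longitudinal fields depending on the phase of the wave are tractable \cite{TTW}, but they have the same single null direction. The worldline master formulas of \cite{SS} are again confined to the parallel case, and departures from a null plane wave have been treated by expansions \cite{CER}.

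A second null direction can be introduced by an impulsive wave, whose field strength is a $\delta$-function. Solutions of the Dirac equation are then matched across its front \cite{Imp}. This gives the retarded propagator and the mean number of created pairs. In particular, Fedotov and Mironov \cite{FM} studied the pair yield for a $\delta$-pulse running against a constant crossed field. The causal propagator is a different matter, because its boundary conditions are imposed partly in the past and partly in the future, and a worldline may cross the front any number of times. For colliding nuclei this difficulty was analysed in \cite{BGMP}, where a closed form was obtained for the retarded propagator and not for the causal one. As far as we know, neither the causal propagator nor the vacuum probability has been found for non-parallel plane waves.

In the present paper we find both for an impulsive wave of any direction, strength and polarization, superposed on a constant crossed field and an arbitrary parallel pulse. The propagator is given by eqs.~(\ref{glue}) and (\ref{C}), and the vacuum probability by eq.~(\ref{pv}). Thus the eigenvector condition of \cite{GZ} is removed for this class of fields. We work at fixed transverse momentum. The answers contain functions of one variable that solve classical boundary problems, and in general these functions are not elementary. We do not cover an oblique wave of finite duration, nor a constant field with nonzero invariants.

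The method borrows from two-dimensional field theory. As for a moving mirror \cite{FD}, pairs are created by a change of a null coordinate. Conformal welding was used for vacuum expectation values of diffeomorphisms in \cite{FH,GK}. The universal Liouville action and its relation to the bosonic determinant are due to Takhtajan and Teo \cite{TT}, and its identification with the Loewner energy to Wang \cite{Wang}. Varying a determinant by means of Wiener--Hopf factors goes back to Widom \cite{Wid}, and the appearance of a Wess--Zumino--Witten action to Polyakov and Wiegmann \cite{PW}. The estimates and the determinant formula needed here are proved in the Appendices.

\section{Propagator in $3+1$ dimensions}

\subsection{Spin factor on a null plane}

We use the conventions of \cite{GZ},
\begin{equation}
\left[\gamma^\mu(i\partial_\mu-gA_\mu)-m\right]S^c(x,\tilde x)=-\delta^4(x-\tilde x),\qquad m>0,
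\end{equation}
and take the source-free field
\begin{equation}\label{A}
gA_\mu=a_\mu(nx)+b_\mu\,\theta(\bar nx),\qquad n^2=\bar n^2=na=\bar nb=0,\quad n\bar n>0 .
\end{equation}
Two different null directions can be made opposite by a Lorentz transformation, so we put $nx=\phi=x^0-x^3$ and $\bar nx=\zeta=x^0+x^3$. The parts of $a_\mu$ along $n_\mu$ and of $b_\mu$ along $\bar n_\mu$ are pure gauge. There remain two vectors ${\bf a}(\phi)$ and ${\bf b}$ in the $(x^1,x^2)$ plane. We assume
\begin{equation}\label{prof}
{\bf a}(\phi)={\bf e}\,\phi+{\bf a}_0(\phi),
\end{equation}
where ${\bf a}_0$ is any smooth function of compact support. The first term, which may be absent, is a constant crossed field. Its only null eigenvector is $n$, so the wave vector $\bar n$ is not an eigenvector.

The transverse momentum ${\bf p}$ is conserved. We denote by $S$ the transverse Fourier transform of $S^c$ and write $x=(\phi,\zeta)$. The index $j=1$ refers to the side $\zeta<0$ of the front, and $j=2$ to the side $\zeta>0$. Put
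\begin{gather}
{\bm\pi}_1={\bf p}-{\bf a}(\phi),\qquad {\bm\pi}_2={\bm\pi}_1-{\bf b},\qquad
\rho_j=(m^2+{\bm\pi}_j^2)^{1/2},\nonumber\\
M_j=m-{\bm\gamma}{\bm\pi}_j=\rho_jR_j,\qquad W_j(\phi)=\int_0^\phi\rho_j^2\,d\phi .
\end{gather}
The transverse $\gamma$-matrices commute with the projector $\Lambda=(1+\gamma^0\gamma^3)/2$. On $\Ran\Lambda=\mathbb C^2$ they are traceless and anti-Hermitian, so that $R_j\in SU(2)$.

On side $j$ we substitute $\Psi=M_j\chi_++\gamma^0\chi_-$ with $\chi_\pm\in\mathbb C^2$. The Dirac equation becomes
\begin{equation}\label{free}
2i\partial_\zeta\chi_+=\chi_-,\qquad 2i\partial_{W_j}\chi_-=\chi_+ ,
\end{equation}
and the charge flux becomes $|\chi_+|^2dW_j-|\chi_-|^2d\zeta$. This is a free two-dimensional field of unit mass in the null coordinates $W_j,\zeta$. Its modes are proportional to $\exp(-i\kappa W_j-i\zeta/4\kappa)$ and have positive frequency for $\kappa>0$.

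Let $\Delta\phi=\phi-\tilde\phi$, and similarly for other quantities. The free scalar propagator is
\[
{\cal D}=\frac{i}{4\pi}\int_0^\infty\frac{ds}{s}\exp\left\{-\frac i2\left(\frac{\Delta W_j\Delta\zeta}{s}+s\right)\right\}.
\]
The $++$, $+-$ and $--$ components of $i\langle T\chi\chi^\dagger\rangle$ are $2i\partial_{W_j}{\cal D}$, ${\cal D}$ and $2i\partial_\zeta{\cal D}$. Returning to $\Psi$ and putting $s=e_0\Delta W_j/\Delta\phi$, we get the known propagator in the plane-wave field of side $j$,
\begin{gather}
S_j(x,\tilde x)=\frac{i}{4\pi}\int_0^\infty\frac{de_0}{e_0}\,\Phi_j
\exp\left\{-\frac i2\left(\frac{\Delta\phi\Delta\zeta}{e_0}+e_0\frac{\Delta W_j}{\Delta\phi}\right)\right\},\label{Sj}\\
\Phi_j=M_j(\phi)\Lambda+(1-\Lambda)M_j(\tilde\phi)+\frac{\Delta\phi}{e_0}\gamma^0\Lambda
+\frac{\Delta\phi\Delta\zeta}{e_0\Delta W_j}M_j(\phi)M_j^\dagger(\tilde\phi)\Lambda\gamma^0 .\nonumber
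\end{gather}
The matrix $\Phi_j$ plays the part of the spin factor in this mixed representation.

A solution of (\ref{free}) is fixed by its data $\psi(\phi)=\Lambda\Psi(\phi,0)$ on the front. The data belong to $\mathfrak h=L^2(\mathbb R,\mathbb C^2)$. The operator
\[
(V_jF)(\phi)=M_j(\phi)F(W_j(\phi))
\]
is unitary. Let $\Pi$ be the projector on the functions $e^{-i\kappa w}$ with $\kappa>0$. The projector on positive frequencies is then $P_j=V_j\Pi V_j^{-1}$, with the kernel
\begin{equation}\label{P}
P_j(\phi,\tilde\phi)=\frac1{2\pi i}\,
\frac{\sqrt{W_j'(\phi)W_j'(\tilde\phi)}}{W_j(\phi)-W_j(\tilde\phi)-i0}\,R_j(\phi)R_j^{-1}(\tilde\phi).
\end{equation}
On the front the spin factor has reduced to the rotation $R_j(\phi)R_j^{-1}(\tilde\phi)$.

\subsection{Joining the propagators across the front}

At $\zeta=0$ the Dirac equation requires only the continuity of $\Lambda\Psi$. Let $U_j(x)\psi$ be the solution in the plane-wave field $j$ with data $\psi$, and let $U(x)=U_j(x)$ on side $j$. Then $U(x)\psi$ is a solution in the field (\ref{A}).

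All normalizable solutions are obtained in this way. Indeed, a line $x^0=t$ is a Cauchy curve in the $(W_j,\zeta)$ plane. By Plancherel's theorem for the free massive field, $U_j$ maps $\mathfrak h$ unitarily onto the Cauchy data on it. By causality the data supported in $\phi>2t$ correspond to the half-line $\zeta<0$, and those supported in $\phi<2t$ to the half-line $\zeta>0$. Hence $U$ is unitary too.

A massive wave packet comes from $\phi,\zeta\to-\infty$ and goes to $\phi,\zeta\to+\infty$. So $\Ran P_1$ describes the in-particles and $\Ran P_2$ the out-particles. For ${\bf e}=0$ these are ordinary free particles. For ${\bf e}\neq0$ this is the usual classification in a crossed field, the one contained in (\ref{Sj}).

The causal propagator, normalized by the vacuum amplitude, has the form
\begin{equation}\label{SC}
S(x,\tilde x)=iU(x)\left[\theta(x^0-\tilde x^0)\,C-\theta(\tilde x^0-x^0)(1-C)\right]U^\dagger(\tilde x)\gamma^0 .
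\end{equation}
It must contain only out-particle solutions for late $x$ and only in-antiparticle solutions for early $x$ \cite{FGS}. This means $\Ran C\subset\Ran P_2$ and $\Ran(1-C)\subset\ker P_1$. Thus $C$ is the projector on $\Ran P_2$ along $\ker P_1$, and
\begin{equation}\label{rel}
P_2C=CP_1=C,\qquad CP_2=P_2,\qquad P_1C=P_1 .
\end{equation}
The propagator $S_j$ has the form (\ref{SC}) with $U_j$ and $P_j$ in place of $U$ and $C$. For $\zeta\ne\tilde\zeta$ the ordering in time may be replaced by the ordering in $\zeta$. If a dot stands for an argument on the front, and $x$ lies on the side indicated by the index, we therefore have
\begin{align*}
S_2(x,\cdot)\gamma^0\Lambda&=iU_2(x)P_2, & S_1(x,\cdot)\gamma^0\Lambda&=-iU_1(x)(1-P_1),\\
\Lambda S_1(\cdot,x)&=iP_1U_1^\dagger(x)\gamma^0, & \Lambda S_2(\cdot,x)&=-i(1-P_2)U_2^\dagger(x)\gamma^0 .
\end{align*}
Using (\ref{rel}) in each of the four cases, we obtain for $x$ on side $j$ and $\tilde x$ on side $k$
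\begin{equation}\label{glue}
S(x,\tilde x)=\delta_{jk}S_j(x,\tilde x)+i(-1)^{j+k}\int ds\,d\tilde s\;
S_j(x,s)\gamma^0\left[C(s,\tilde s)-\delta_{j1}\Lambda\,\delta(s-\tilde s)\right]S_k(\tilde s,\tilde x).
\end{equation}
Here $s$ denotes the point $\phi=s$, $\zeta=0$, and $C=\Lambda C\Lambda$.

The operator $B=P_1-P_2$ is of Hilbert--Schmidt class (Appendix A). By the standard theory \cite{FGS,Tha}, the probability that no pair with the given ${\bf p}$ is created is
\begin{equation}\label{det}
p_v=|\langle0,{\rm out}|0,{\rm in}\rangle|^2=\det(1-B^2)^{1/2}.
\end{equation}
Note that $B^2$ commutes with $P_j$ and that $P_2P_1P_2=(1-B^2)P_2$. If $p_v\neq0$, then $\|B\|<1$ and
\begin{equation}\label{Cop}
C=P_2(1-B^2)^{-1}P_1 .
\end{equation}
If $p_v=0$, then $B$ has an eigenvalue $\pm1$, the spaces $\Ran P_2$ and $\ker P_1$ are not complementary, and the normalized propagator does not exist. We show in Appendix A that this can happen only on a set of ${\bf p}$ of measure zero. It remains to carry out the inversion in (\ref{Cop}).

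\subsection{Conformal welding and the causal propagator}

Let $\HH_1$ be the upper and $\HH_2$ the lower half-plane. We pose two boundary problems. The first is to find conformal maps $f_j$ of $\HH_j$ onto the two sides of a Jordan curve $\Gamma$, with $f_j(\infty)=\infty$, such that
\begin{equation}\label{weld}
f_1(W_1(\phi))=f_2(W_2(\phi))\equiv z(\phi).
\end{equation}
This is the conformal welding of $h=W_2\circ W_1^{-1}$. The second is to find $2\times2$ matrices $Y_j$ with $\det Y_j=1$, holomorphic in $\HH_j$ and H\"older continuous up to the boundary including infinity, such that
\begin{equation}\label{RH}
R_1(\phi)Y_1(W_1(\phi))=R_2(\phi)Y_2(W_2(\phi))\equiv N(\phi).
\end{equation}

{\em Problem (\ref{weld}) always has a solution. Problem (\ref{RH}) has a solution exactly when $p_v\ne0$. In that case the causal propagator is given by (\ref{glue}) with}
\begin{equation}\label{C}
C(\phi,\tilde\phi)=\frac12\,\delta(\phi-\tilde\phi)+\frac1{2\pi i}\,{\rm p.v.}\,
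\frac{\sqrt{z'(\phi)z'(\tilde\phi)}}{z(\phi)-z(\tilde\phi)}\,N(\phi)N^{-1}(\tilde\phi).
\end{equation}

The first assertion is the classical result (a) of Appendix A. Suppose that (\ref{RH}) is solved. If ${\cal H}_j$ is the Hardy space of $\HH_j$, then
\[
\ker P_1=V_1{\cal H}_1,\qquad \Ran P_2=V_2{\cal H}_2 .
\]
Let $E_j\subset L^2(\Gamma,\mathbb C^2)$ consist of the boundary values of functions $F$ with $\sqrt{f_j'}\,F\circ f_j\in{\cal H}_j$. Multiplication by $Y_j$ maps ${\cal H}_j$ onto itself. Since $z'=\rho_j^2f_j'(W_j)$, for both values of $j$ we have
\[
V_j\left[Y_j\sqrt{f_j'}\,F\circ f_j\right](\phi)=N(\phi)\sqrt{z'(\phi)}\,F(z(\phi)).
\]
The right-hand side does not depend on $j$. So one bounded invertible map takes $E_1$ onto $\ker P_1$ and $E_2$ onto $\Ran P_2$. On $\Gamma$ the projector on $E_2$ along $E_1$ is the Cauchy integral (\ref{Cauchy}). Transporting it by this map gives (\ref{C}). In particular $C$ exists, so that $p_v\ne0$.

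Conversely, consider $R_1^{-1}R_2$ as a matrix function on $\Gamma$. Its determinant is $1$, so its partial indices are $k$ and $-k$. If $k\ne0$, the homogeneous Riemann problem has a nonzero solution, which is a vector in $\Ran P_2\cap\ker P_1$; then $p_v=0$. If $k=0$, invertible factors $Y_j$ exist. Their determinants join across $\Gamma$ into a bounded entire function, and can be normalized to $1$. This completes the proof.

The exact kernel (\ref{C}) has the same form as the plane-wave kernel (\ref{P}). All multiple crossings of the front result in two replacements. The real phase $W_j$ becomes the complex function $z$, and the unitary spin rotation $R_j$ becomes the matrix $N\in SL(2,\mathbb C)$. For ${\bf b}=0$ we have $z=W_1$, $N=R_1$ and $S=S_1$.

\subsection{Probability for the vacuum to remain a vacuum}

The same functions give the determinant (\ref{det}). {\em Let $p_v\neq0$, let $c\in\mathbb C^2$ be any nonzero vector, and put $u_j=Y_jc$. Then}
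\begin{equation}\label{pv}
\ln p_v=-\frac1\pi\sum_{j=1,2}\int_{\HH_j}d^2w\left(\frac{|u_j'|^2}{|u_j|^2}+\frac1{12}\left|\frac{f_j''}{f_j'}\right|^2\right).
\end{equation}
The proof is given in Appendix B. The second term is $-1/12$ times the Loewner energy of $\Gamma$ \cite{TT,Wang}. The first term is the contribution of the spin factor. For a transverse area ${\cal A}$ the total probability $P_v$ is given, as usual, by $\ln P_v={\cal A}\int d^2p\,(2\pi)^{-2}\ln p_v$.

Problem (\ref{RH}) can be solved in quadratures when ${\bf a}$ and ${\bf b}$ are both directed along $x^1$. Write ${\bf p}=(p_\parallel,p_\perp)$ and
\begin{gather}
\mu^2=m^2+p_\perp^2,\qquad \rho_je^{i\vartheta_j}=\mu+i\left(p_\parallel-a(\phi)-\delta_{j2}b\right),\qquad|\vartheta_j|<\pi/2,\nonumber\\
\ell=\ln(\rho_2/\rho_1),\qquad\vartheta=\vartheta_2-\vartheta_1 .\label{lt}
\end{gather}
With $O=\exp[-\frac12\gamma^2\arctan(p_\perp/m)]$ we have $R_j=O\,e^{-\gamma^1\vartheta_j}O$. Cauchy integrals over $\Gamma$ split a real H\"older function $q(\phi)$ as
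\begin{equation}\label{split}
q=q^{(1)}(W_1)+q^{(2)}(W_2),\qquad q^{(j)}\ \text{holomorphic and bounded in }\HH_j .
\end{equation}
Then $Y_1=O^{-1}\exp(-\gamma^1\vartheta^{(1)})$ and $Y_2=O^{-1}\exp(\gamma^1\vartheta^{(2)})$ solve (\ref{RH}) for every ${\bf p}$, and
\begin{equation}\label{N}
N=O\,e^{-\gamma^1\Theta},\qquad\Theta=\vartheta_1+\vartheta^{(1)}(W_1).
\end{equation}
Differentiating (\ref{weld}) gives $2\ell=\ln f_1'-\ln f_2'$, which is the splitting (\ref{split}) of $2\ell$. Taking for $c$ an eigenvector of $\gamma^1$, we obtain
\begin{equation}\label{pvQ}
\ln p_v=-2Q[\vartheta]-\frac23Q[\ell],\qquad
Q[q]=\frac1{2\pi}\sum_j\int_{\HH_j}\left|q^{(j)\prime}\right|^2d^2w .
\end{equation}

The form $Q$ can be written without reference to the welding:
\begin{equation}\label{var}
Q[q]=2\min_{v\ {\rm real}}\left\{\|v\|_1^2+\|q-v\|_2^2\right\},\qquad
\|v\|_j^2=\frac1{8\pi^2}\iint\left(\frac{\Delta v}{\Delta W_j}\right)^2dW_j\,d\tilde W_j .
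\end{equation}
Indeed, by Douglas' formula $4\pi\|v\|_j^2$ is the Dirichlet integral of the harmonic extension of $v$ to $\HH_j$. At $v=\re q^{(1)}$ the expression to be minimized therefore equals $Q[q]/2$. By the Cauchy--Riemann equations, the identity $\im q^{(1)}=-\im q^{(2)}$ on the front is the stationarity condition of this convex functional. So every trial function gives a lower bound on $p_v$. For $q=2\ell$ the minimizer is $\ln|f_1'|$ up to a constant, so the welding itself is found from a positive definite linear problem.

Let us compare (\ref{pvQ}) with perturbation theory. For ${\bf e}=0$ and weak waves, $\ell+i\vartheta={\rm const}+ab/(\mu+ip_\parallel)^2$ and $Q[q]=\|q\|^2$, with $W_j$ replaced by $\phi$ in the norm. Hence
\[
-\frac{\ln P_v}{\cal A}=2b^2\|a\|^2\int\frac{d^2p}{(2\pi)^2}\,
\frac{4\mu^2p_\parallel^2+\frac13(\mu^2-p_\parallel^2)^2}{(\mu^2+p_\parallel^2)^4}=\frac{b^2\|a\|^2}{3\pi m^2}.
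\]
Per unit area the pulse carries $4\pi\|a\|^2/g^2$ photons and the impulsive wave carries $(b^2/\pi g^2)\,d\omega/\omega$ photons, where $g^2=4\pi\alpha$. Our result is thus equivalent to $\int\sigma_\parallel\,ds/s=4\pi\alpha^2/3m^2$. This is the value given by the Breit--Wheeler cross section for parallel polarizations \cite{BW}.

\subsection{Constant crossed field; two impulsive waves}

Take first $a=e\phi$ with $e>0$, and ${\bf b}$ along ${\bf e}$. Put $\beta=b/\mu$ and use the variable $y=(e\phi-p_\parallel)/\mu$. Up to affine changes, which affect neither $C$ nor $Q$,
\[
W_1=y+\frac{y^3}3,\qquad W_2=y+\beta+\frac{(y+\beta)^3}{3},\qquad
\ell-i\vartheta=\ln\frac{1+i(y+\beta)}{1+iy}.
\]
The propagator is thus determined by a family of weldings with one parameter $\beta$, and $Q[\vartheta]+Q[\ell]/3={\cal F}(\beta)$ does not depend on $e$. A change of $p_\parallel$ only shifts $\phi$. By the usual rule for constant fields, $\int dp_\parallel=eL$ for an interval $L$ of the phase, so that
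\begin{equation}
\ln P_v=-\frac{{\cal A}L\,e}{2\pi^2}\int dp_\perp\,{\cal F}\left(\frac{b}{\sqrt{m^2+p_\perp^2}}\right).
\end{equation}
For any strength of the impulsive wave the decay rate of the vacuum is proportional to the constant field.

Now let ${\bf a}={\bf a}^\pm$ for $\pm\phi>0$, with arbitrary polarizations. This profile is not of the form (\ref{prof}), but the derivation of (\ref{glue}) did not use smoothness, and $C$ can be found directly. The projectors $P_j$ commute with dilations of $\phi$. In the Mellin basis $|\phi|^{-1/2-i\nu}\theta(\pm\phi)$ they become $4\times4$ matrices. Applying $V_j$ to the positive-frequency function $(w-i0)^{-1/2-i\nu}$, we find
\begin{gather}
P_j=Z_jZ_j^\dagger,\qquad
Z_j=\frac1{\sqrt{2\cosh\pi\nu}}
\begin{pmatrix}e^{\pi\nu/2}(\rho_j^+)^{-2i\nu}R_j^+\\ i\,e^{-\pi\nu/2}(\rho_j^-)^{-2i\nu}R_j^-\end{pmatrix},\nonumber\\
C=Z_2\,(Z_1^\dagger Z_2)^{-1}Z_1^\dagger .\label{C2}
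\end{gather}
Let $e^{\lambda\pm i\delta}$, $0\le\delta\le\pi$, be the eigenvalues of $(M_2^-)^{-1}M_1^-(M_1^+)^{-1}M_2^+$. Then
\[
|\det Z_1^\dagger Z_2|^2=\prod_\pm\frac{\cosh2\pi\nu+\cos(2\nu\lambda\pm\delta)}{\cosh2\pi\nu+1},
\]
so (\ref{C2}) is a bounded operator if $\delta\ne\pi$.

The field is boost invariant, and there are $d\nu/2\pi$ modes per unit of the rapidity $\eta=\ln|\phi|$. We expand the logarithm in powers of $e^{-2\pi|\nu|}$ and use $\sum_{k\geq1}(-1)^{k+1}k^{-2}\cos k\delta=\pi^2/12-\delta^2/4$. This gives
\begin{equation}\label{two}
\frac{d\ln p_v}{d\eta}=\int\frac{d\nu}{2\pi}\ln|\det Z_1^\dagger Z_2|^2=-\frac{\delta^2+\lambda^2/3}{2(\pi^2+\lambda^2)} .
\end{equation}

Equation (\ref{two}) is an independent check of (\ref{pvQ}) to all orders in the fields. A step of height $\Delta q$ is split by $q^{(1)}=K\ln w$ and $q^{(2)}=-K\ln w+{\rm const}$, with $K=-\Delta q/[2(\lambda+i\pi)]$. This contributes $|K|^2$ to $Q$ per unit rapidity. With $|\Delta\vartheta|=\delta$ and $\Delta\ell=\lambda$, eq.~(\ref{pvQ}) reproduces (\ref{two}).

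\section{Propagator in $2+1$ dimensions}

Let $\gamma^0=\sigma^3$, $\gamma^1=i\sigma^2$, $\gamma^2=-i\sigma^1$, as in \cite{GZ}, and put
\[
\phi=x^0-x^2,\qquad\zeta=x^0+x^2,\qquad\Lambda=\tfrac12(1+\gamma^0\gamma^2).
\]
There is one transverse direction. Equations (\ref{Sj}) and (\ref{glue}) were derived from the anticommutation relations alone and remain valid. Now $\Lambda$ has rank one, and $\gamma^1=i$ on its range. Hence $R_j=e^{-i\vartheta_j}$ there, with $\vartheta_j$ given by (\ref{lt}) at $\mu=m$.

The problem (\ref{RH}) is scalar, without the condition on the determinant, and (\ref{split}) solves it for every momentum. The argument of Sec.~II\,C gives
\begin{equation}\label{C3}
C(\phi,\tilde\phi)=\frac12\,\delta(\phi-\tilde\phi)+\frac1{2\pi i}\,{\rm p.v.}\,
\frac{\sqrt{z'(\phi)z'(\tilde\phi)}}{z(\phi)-z(\tilde\phi)}\;e^{-i[\Theta(\phi)-\Theta(\tilde\phi)]},
\end{equation}
with $\Theta$ from (\ref{N}). For the other, inequivalent, representation of the $\gamma$-matrices the sign of $\Theta$ is reversed.

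Complex conjugation takes $\Pi$ to $1-\Pi$. It therefore takes the operator $B$ of one representation to the operator $-B$ of the other, and the two have the same $p_v$. Their direct sum is the coplanar problem in $3+1$ dimensions at $p_\perp=0$. From (\ref{pvQ}) we conclude that, for every profile (\ref{prof}) and every momentum,
\begin{equation}
\ln p_v=-Q[\vartheta]-\frac13\,Q[\ell].
\end{equation}

\appendix

\section{Some Properties of the Boundary Data}

\subsection{Regularity and classical results}

Regard
\[
G=M_1^{-1}M_2=1+M_1^{-1}{\bm\gamma}{\bf b}
\]
as a function of $w=W_1$. We have $G=|G|\hat G$, where $\hat G=R_1^{-1}R_2$ and $|G|^2=h'$, and $|G|^{\pm1}\le1+|{\bf b}|/m$. For ${\bf e}\ne0$ we have $w\sim{\bf e}^2\phi^3/3$ at infinity, so that
\begin{equation}\label{decay}
G-G_\infty=O(|w|^{-1/3}),\qquad G'=O(|w|^{-4/3}),
\end{equation}
with the same limit $G_\infty$ at both ends. For ${\bf e}=0$ both quantities vanish at large $|w|$. Thus, on the circle $\mathbb R\cup\{\infty\}$, the matrix $\hat G$ is H\"older continuous and $h$ is a diffeomorphism of class $C^{1,1/3}$. Moreover, the seminorm
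\[
[G]^2=\iint\frac{|G(w)-G(\tilde w)|^2}{(w-\tilde w)^2}\,dw\,d\tilde w
\]
is finite. It is invariant under dilations of $w$ and changes by a bounded factor under a bi-Lipschitz change of variable.

We use four classical results. Regularity at infinity is understood after a M\"obius transformation.

(a) An orientation-preserving diffeomorphism of the circle with H\"older derivative has a conformal welding, unique up to a M\"obius map. The maps $f_j$ have H\"older continuous nonvanishing derivatives up to the boundary \cite{Gak}.

(b) On the resulting curve $L^2(\Gamma)=E_1\oplus E_2$, and the bounded projector on $E_2$ along $E_1$ is \cite{Dur,CG}
\begin{equation}\label{Cauchy}
F(z)\mapsto\frac12F(z)+\frac1{2\pi i}\,{\rm p.v.}\!\int_\Gamma\frac{F(\tilde z)\,d\tilde z}{z-\tilde z}.
\end{equation}

(c) An invertible H\"older matrix function on $\Gamma$ has a Wiener--Hopf factorization with H\"older factors. The sum of its partial indices is the winding number of its determinant. The homogeneous Riemann problem has a nonzero solution if there are indices of both signs \cite{CG}.

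(d) A positive definite smooth matrix function on a circle equals $Y^\dagger Y$, where $Y^{\pm1}$ are holomorphic in the disc and smooth up to the boundary. The factor $Y$ is unique up to a constant unitary matrix on the left \cite{CG}.

For $C^\infty$ data depending smoothly on a parameter, the normalized solutions in (a) and (d) are $C^\infty$ and depend smoothly on the parameter. Smooth data in (c) give smooth factors.

\subsection{Hilbert--Schmidt estimate}

Let $\langle\cdot\rangle$ be the mean over the segment between $w$ and $\tilde w$. By (\ref{P}) the kernel of $V_1^{-1}BV_1$ is
\begin{equation}\label{Bker}
\frac{\langle GG^\dagger\rangle-G(w)G^\dagger(\tilde w)}{2\pi i\,(w-\tilde w)\langle GG^\dagger\rangle}.
\end{equation}
Put $w_t=w+t(\tilde w-w)$. The numerator is bounded by a constant times
\[
\int_0^1\left(|G(w_t)-G(w)|+|G(w_t)-G(\tilde w)|\right)dt .
\]
After division by $w-\tilde w$, the two terms of the integrand have $L^2$ norms $\sqrt t\,[G]$ and $\sqrt{1-t}\,[G]$. Minkowski's inequality gives
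\begin{equation}\label{HS}
\|P_1-P_2\|_{\rm HS}\le{\rm const}\cdot[G],
\end{equation}
where the constant depends only on $\sup|G|^{\pm1}$.

Continue the kernel $B(\phi,\tilde\phi)$ to complex ${\bf p}$ near a real point ${\bf p}_0$, reading $M_j^\dagger$ as $m+{\bm\gamma}{\bm\pi}_j$. There $\re\rho_j^2$ and $|\rho_j^2|$ are comparable to the value of $\rho_j^2$ at ${\bf p}_0$, uniformly in $\phi$. So the same estimate holds locally uniformly. It follows that $B$ is analytic in ${\bf p}$ in the Hilbert--Schmidt norm, and $p_v^2=\det(1-B^2)$ is real analytic.

Let ${\bf p}\to\infty$ in a direction orthogonal to ${\bf e}$. For ${\bf e}\neq0$, the rescaling $\phi\to|{\bf p}|\phi$ shows that $[G]=O(|{\bf p}|^{-1})$. For ${\bf e}=0$ we have $[G]=O(|{\bf p}|^{-2})$ directly. Hence $p_v\to1$. So $p_v$ is not identically zero, and its zeros form a set of measure zero.

\section{Proof of the Formula for the Vacuum Probability}

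Conjugating by $V_1$, we may put $M_1=1$ and $M_2=G$. Write (\ref{pv}) as
\[
\ln p_v=-{\cal S}-{\cal I}/12 ,
\]
where ${\cal S}$ and ${\cal I}$ are the integrals containing $u_j$ and $f_j$. After multiplying both $Y_j$ on the right by one constant unimodular matrix, we may take $u_j$ to be the first column of $Y_j$.

We first treat smooth data, for which $\hat G$ and $h$ are $C^\infty$ on the circle and $h(w)=w$ for large $|w|$. We deform them to trivial data and compare the derivatives of the two sides.

\subsection{Variation of the determinant}

Since $Y_1=\hat GY_2$ on the front, $H=Y_1^\dagger Y_1=Y_2^\dagger Y_2$ there. For $0\le t\le1$ put $h_t(w)=(1-t)w+th(w)$. Factorize $H^t$ by (d), in $\HH_1$ with the boundary coordinate $w$ and in $\HH_2$ with the coordinate $h_t(w)$. The factors $Y_{j,t}$ can be chosen unimodular, smooth in $t$, equal to $1$ at $t=0$ and equal to $Y_j$ at $t=1$. Then
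\[
\hat G_t=Y_{1,t}Y_{2,t}^{-1}\in SU(2),
\]
and for the data $(h_t,\hat G_t)$ the problem (\ref{RH}) is solved by construction. So $p_v\ne0$ along the whole path. At $t=0$ both sides of (\ref{pv}) vanish.

We now drop the index $t$. A dot denotes $\partial_t$ at fixed $W_1$. Unless stated otherwise, $w$ now means $W_2$ and a prime means $d/dw$. Put
\[
\xi=\dot h,\qquad \mathfrak a=\hat G^{-1}\hat G',\qquad\mathfrak b=\hat G^{-1}\dot{\hat G},\qquad J=Y_2'Y_2^{-1}.
\]
The function $\xi$ is real with compact support, and $\mathfrak a,\mathfrak b$ are anti-Hermitian. We have
\[
\dot P_2=V_2[X,\Pi]V_2^{-1},\qquad X=\xi\partial_w+\tfrac12\xi'+\mathfrak b .
\]
The operator $\dot P_2$ is off-diagonal with respect to $P_2$. By (\ref{Cop}), $P_2(1-B^2)^{-1}B(1-P_2)=C-P_2$. Therefore
\[
\frac{d}{dt}\ln p_v=\Tr\left[(1-B^2)^{-1}B\dot P_2\right]=2\re\Tr\left(k[X,\Pi]\right),\qquad k=V_2^{-1}(C-P_2)V_2 .
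\]
By (\ref{C}) the kernel of $k$ is
\begin{equation}\label{k}
k(w,\tilde w)=\frac1{2\pi i}\left[\frac{\sqrt{f_2'(w)f_2'(\tilde w)}}{f_2(w)-f_2(\tilde w)}\,Y_2(w)Y_2^{-1}(\tilde w)-\frac1{w-\tilde w}\right].
\end{equation}
It is smooth on the circle, so $kX$ is of trace class. Since $k\Pi=0$ and $\Pi k=k$, we get $\Tr(k[X,\Pi])=\Tr(kX)$.

Put $\epsilon=w-\tilde w$ and expand about the midpoint:
\[
2\pi i\,k=J+\epsilon\left(\tfrac1{12}\{f_2\}+\tfrac12J^2\right)+O(\epsilon^2),\qquad
\{f\}=\Big(\frac{f''}{f'}\Big)'-\frac12\Big(\frac{f''}{f'}\Big)^2 .
\]
An integration by parts gives $\Tr(kX)=\int\tr(\xi\,\partial_\epsilon k+\mathfrak bk)|_{\epsilon=0}\,dw$. Thus
\begin{equation}\label{dp}
\frac d{dt}\ln p_v=\frac1\pi\im\int\left[\frac16\,\xi\{f_2\}+\tr\left(\mathfrak bJ+\frac12\xi J^2\right)\right]dw .
\end{equation}

\subsection{Variation of the integrals}

Consider one half-plane, with its own coordinate $w$. Write $Y=(u,v)$ and $\tau=u^\dagger v/|u|^2$, and let $u\wedge v=\det(u,v)$. The subscript $t$ denotes $\partial_t$ at fixed $w$. We use the identity
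\[
(a^\dagger c)(b^\dagger d)-(a^\dagger d)(b^\dagger c)=\overline{(a\wedge b)}\,(c\wedge d).
\]
With $u\wedge v=1$ it gives $\bar\partial\tau=-\overline{u'\wedge u}/|u|^4$, and then
\begin{equation}\label{id1}
\frac12\,\partial_t\frac{|u'|^2}{|u|^2}=\re\left[\partial\,\frac{u'^\dagger u_t}{|u|^2}-\bar\partial\left(\tau\,u_t\wedge u'\right)\right].
\end{equation}
Next put
\[
{\cal J}=Y'Y^{-1},\qquad{\cal E}=Y_tY^{-1},\qquad
{\cal K}=(Y^{-1}Y')_{21}(Y^{-1}Y_t)_{12}-(Y^{-1}Y')_{12}(Y^{-1}Y_t)_{21}.
\]
On the real axis, with $\tau'$ the derivative along the axis,
\begin{equation}\label{id2}
2\im\left[\frac{u'^\dagger u_t}{|u|^2}+\tau\,u_t\wedge u'\right]
=\im\left[\tr{\cal J}^\dagger{\cal E}-|u|^4\,\overline{\tau'}\,\tau_t+{\cal K}\right].
\end{equation}

To verify (\ref{id2}), note that every term is invariant under left multiplication of $Y$ by a constant matrix in $SU(2)$. At a given point we may therefore take $Y=\left(\begin{smallmatrix}r&r\tau\\0&1/r\end{smallmatrix}\right)$ with $r=|u|$. With $T=r^2\tau({\cal E}_{11}{\cal J}_{21}-{\cal E}_{21}{\cal J}_{11})$, the bracket on the left equals
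\[
\bar{\cal J}_{11}{\cal E}_{11}+\bar{\cal J}_{21}{\cal E}_{21}+T,
\]
while
\[
r^2\tau'={\cal J}_{12}+\bar{\cal J}_{21},\qquad r^2\tau_t={\cal E}_{12}+\bar{\cal E}_{21},\qquad
{\cal K}={\cal J}_{21}{\cal E}_{12}-{\cal J}_{12}{\cal E}_{21}+2T .
\]
Since ${\cal J}$ and ${\cal E}$ are traceless, substitution gives (\ref{id2}).

We integrate (\ref{id1}) by Stokes' theorem and use (\ref{id2}). The term ${\cal K}$ is holomorphic and $O(w^{-2})$, so it drops out. Hence
\[
\dot{\cal S}=\sum_j\frac{(-1)^j}{2\pi}\im\int\left[\tr{\cal J}_j^\dagger{\cal E}_j-|u_j|^4\,\overline{\tau_j'}\,\tau_{j,t}\right]dW_j .
\]
On side 2 we may replace $\partial_t$ at fixed $W_2$ by the dot, because this adds only real terms to the integrand. The functions $|u|$ and $\tau$ are determined by $Y^\dagger Y$ and agree on the two sides, so the terms containing them cancel.

Put $E=\dot Y_2Y_2^{-1}={\cal E}_2+\xi J$. The relation $Y_1=\hat GY_2$ gives
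\[
{\cal J}_1\,dW_1=\hat G(J+\mathfrak a)\hat G^{-1}dw,\qquad{\cal E}_1=\hat G(E+\mathfrak b)\hat G^{-1}.
\]
As $\tr\mathfrak{ab}$ is real, we find
\[
\dot{\cal S}=-\frac1{2\pi}\im\int\tr\left[(J+\mathfrak a)^\dagger(E+\mathfrak b)-J^\dagger E\right]dw
=-\frac1{2\pi}\im\int\tr(\mathfrak bJ-\mathfrak aE)\,dw .
\]
Cauchy's theorem in $\HH_1$ and in $\HH_2$ gives
\[
\int\tr(J+\mathfrak a)(E+\mathfrak b)\,dw=0,\qquad\int\tr J(E-\xi J)\,dw=0 .
\]
Hence $\im\int\tr\mathfrak aE\,dw=-\im\int\tr(\mathfrak bJ+\xi J^2)\,dw$, and
\begin{equation}\label{dS}
\dot{\cal S}=-\frac1\pi\im\int\tr\left(\mathfrak bJ+\frac12\xi J^2\right)dw .
\end{equation}

The integral ${\cal I}$ is itself an integral of the type ${\cal S}$, for the auxiliary data
\begin{equation}\label{aux}
\hat G=(dW_2/dW_1)^{i\sigma^3},\qquad Y_j=(f_j')^{i\sigma^3}.
\end{equation}
For them $J=i\sigma^3f_2''/f_2'$ and $\mathfrak b=i\sigma^3\xi'$. After an integration by parts, (\ref{dS}) becomes
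\begin{equation}\label{dI}
\dot{\cal I}=-\frac2\pi\im\int\xi\{f_2\}\,dw .
\end{equation}
Equations (\ref{dp}), (\ref{dS}) and (\ref{dI}) show that $\ln p_v+{\cal S}+{\cal I}/12$ is constant along the path. This proves (\ref{pv}) for smooth data.

\subsection{Passage to the fields under consideration}

Let $G$ satisfy (\ref{decay}), with $p_v\neq0$. Cut off $G-G_\infty$ smoothly at $|W_1|\sim n$. The corresponding function $h$ is then affine near $+\infty$ and near $-\infty$, with equal slopes. The two intercepts can be made equal by multiplying $G$ by $1+\varepsilon_n\chi(W_1/L_n)$, where $\chi$ is a fixed positive bump, $\varepsilon_n\to0$, and $L_n$ is chosen suitably. The seminorm of this correction is $O(\varepsilon_n)$ by dilation invariance.

Up to an affine change of $W_2$, we have obtained smooth data $G_n$ with $G_n\to G$ uniformly and $[G_n-G]\to0$. Apply (\ref{HS}) to the pair $G,G_n$. It gives $P_{2,n}\to P_2$ in the Hilbert--Schmidt norm. Therefore $p_{v,n}\to p_v$ and, by (\ref{Cop}), $\|C_n-C\|_{\rm HS}\to0$. Also $V_{2,n}\to V_2$ strongly. Hence $\|k_n-k\|_{\rm HS}\to0$.

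Since $k=\Pi k(1-\Pi)$, its kernel has the form
\[
k(w,\tilde w)=\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty\hat k(\kappa,\tilde\kappa)\,e^{-i\kappa w-i\tilde\kappa\tilde w}\,d\kappa\,d\tilde\kappa .
\]
For any such kernel, Plancherel's theorem and the Schwarz inequality on the segments $\kappa+\tilde\kappa={\rm const}$ give
\[
\int_{\HH_2}|k(w,w)|^2\,d^2w\le\frac1{4\pi}\|k\|^2_{\rm HS}.
\]
Formula (\ref{k}) holds throughout $\HH_2\times\HH_2$, so $2\pi i\,k(w,w)={\cal J}_2(w)$. Thus ${\cal J}_{2,n}\to{\cal J}_2$ in $L^2(\HH_2)$. The same argument for $V_1^{-1}(C-P_1)V_1$ gives ${\cal J}_{1,n}\to{\cal J}_1$ in $L^2(\HH_1)$.

It remains to control the direction of $u_j$. Normalize $Y_{1,n}(i)=Y_1(i)$ and put $\psi=V_1[(w-i)^{-1}u_1(i)]$. Then
\[
C\psi=\frac{\sqrt{z'f_1'(i)}}{z-f_1(i)}\,Nc ,
\]
because the right-hand side lies in $\Ran P_2$ and differs from $\psi$ by an element of $\ker P_1$. So $V_j^{-1}C\psi$ is a nonvanishing scalar multiple of $u_j$ in $\HH_j$, apart from the fixed pole at $w=i$. The functions $V_{j,n}^{-1}C_n\psi$ converge to it in $L^2(\mathbb R)$, and hence locally uniformly in $\HH_j\setminus\{i\}$. Therefore the directions of $u_{j,n}$ converge pointwise to those of $u_j$.

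Since $|u_j'|/|u_j|=|{\cal J}_ju_j|/|u_j|$, dominated convergence now gives ${\cal S}_n\to{\cal S}<\infty$. The auxiliary data (\ref{aux}) are smooth functions of $|G|$, so they also converge uniformly and in the seminorm. The same argument gives ${\cal I}_n\to{\cal I}<\infty$. This completes the proof of (\ref{pv}).

\end{document}
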